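# Higher order dilaton gravity: the complete set of bulk independent brane equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which brane metrics, dilaton fields and sources can occur in dilaton gravity with corrections of arbitrary order, in $d\ge5$ dimensions. The results are local and concern analytic data. If any higher order coupling is non-zero, a bulk solution exists if and only if the source is conserved. This holds for all values of the couplings and every potential. In particular, every analytic geometry is realized by a brane with no source at all. In the lowest order theory, and at small couplings, conservation suffices wherever the source is non-zero, but an additional equation appears at certain zeros of the source. With the bulk $\mathbb Z_2$ symmetry, conservation and one scalar equation are necessary and sufficient on every non-degenerate branch of the junction conditions.

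## 1 Introduction

Lovelock gravity [1] contains higher powers of the curvature and still has second order field equations. Konikowska and Olechowski [2] extended it to include the dilaton. Up to four derivatives their model agrees with the gravity and dilaton part of the string effective action. It is therefore a natural setting in which to ask what gravitational laws hold on a brane.

Covariant brane equations were found for Einstein gravity in [4], for Gauss–Bonnet gravity in [5], and for asymmetric branes in [6]. Konikowska and Olechowski [3] derived them for their model at every order. Most of these equations contain the bulk Weyl tensor. Ref. [3] identified those which do not: a conservation law for the sources and, with the bulk $\mathbb Z_2$ symmetry, one scalar equation. It concluded, by comparing the numbers of equations and unknowns, that in general there are no others.

Such a count does not establish that the list is complete. The equations are non-linear, some are differential, and their solutions must be real. Moreover, the bulk equations cannot always be solved for the second normal derivatives. To prove completeness one has to construct a bulk for the given brane data.

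For Einstein gravity, constructions of this kind go back to Campbell and Magaard [7]. Their theorem was extended to a cosmological constant in [8] and to scalar fields in [9]. The work closest to ours is that of Dahia and Romero [10], who prescribed both the metric and the source of a brane in Einstein gravity. They settled the $\mathbb Z_2$-symmetric case. Without that symmetry they argued, again by counting, that any conserved source is allowed.

For higher order gravity, the Cauchy problem was studied in [11] and the constraints in [12, 13]. Junction conditions were derived in [14, 15], and recent discussions include [16, 17]. Flat walls in the four-derivative dilaton model were analyzed in [18]. Walls without sources are known in highly symmetric Lovelock space-times [19, 20]. We know of no existence theorem for a higher order bulk with arbitrary prescribed brane fields and sources.

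The aim of this work is to prove such a theorem. Let $N_{\max}$ be the order of the model. We show that:

- For $N_{\max}\ge2$ the conservation law is the only condition on analytic brane data. No smallness or genericity assumption is needed (Theorem 1).
- With the $\mathbb Z_2$ symmetry there is exactly one more equation on each non-degenerate branch (Theorem 2).
- For $N_{\max}=1$, and for small higher order couplings, conservation suffices wherever the source is non-zero (Theorem 3).
- The last restriction cannot be dropped. For $N_{\max}=1$ there are conserved sources which admit no bulk, so the counting argument does fail for some data (Theorem 4).

We solve the differential constraints by Magaard's method, adapted to two bulks at once. The main new ingredient is algebraic. At large extrinsic curvature the Hamiltonian constraint defines a cone, and we prove that for every $N_{\max}\ge2$ this cone has a real, non-degenerate bitangent hyperplane.

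Sections 2 and 3 put the bulk equations and the junction conditions into the form we need. Section 4 contains the existence theorems, without and with the $\mathbb Z_2$ symmetry. The two lowest orders and the case of small couplings are treated in section 5, and we conclude in section 6. The bitangent is constructed in the appendix.

## 2 Higher dimensional equations of motion

We use anticommuting generators $\theta^\mu,\bar\theta_\mu$, as in the algebra of double forms [21]. A tensor of rank $(k,k)$ is identified with

$$M^{\rho_1\dots\rho_k}{}_{\sigma_1\dots\sigma_k}\,(\bar\theta_{\rho_1}\theta^{\sigma_1})\cdots(\bar\theta_{\rho_k}\theta^{\sigma_k}).$$

Such elements commute with everything. The generalized trace $\mathcal T$ of [2] is the linear functional with $\mathcal T(1)=1$ which maps the above product of generators to $\delta^{\sigma_1\dots\sigma_k}_{\rho_1\dots\rho_k}$. It vanishes on monomials with unequal numbers of $\theta$ and $\bar\theta$. To a sum $Z$ of such tensors we assign the pair, consisting of a tensor and a scalar,

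$$\langle Z\rangle=\big(\mathcal T(\bar\theta_\mu\theta^\nu Z),\ \mathcal T(Z)\big).$$

The tensor is symmetric for all $Z$ used below.

The model is defined by an analytic potential $V(\phi)$ and by

$$F(z)=\sum_{N=1}^{N_{\max}}\frac{\alpha_N}{2}z^N,\qquad \alpha_{N_{\max}}\ne0,$$

$$\mathcal X=\tfrac12\mathcal R^{\mu\nu}{}_{\rho\sigma}\bar\theta_\mu\theta^\rho\bar\theta_\nu\theta^\sigma+2\nabla^\mu\nabla_\nu\phi\,\bar\theta_\mu\theta^\nu-(\nabla\phi)^2 .$$

Its bulk Lagrangian is $e^{-\phi}[\mathcal T(F(\mathcal X))-V]$. The field equations [2, 3] are

$$\mathcal E\equiv(\mathcal E^\nu{}_\mu,\mathcal E_\phi)=\langle F(\mathcal X)\rangle-(V\delta^\nu_\mu,\ V-V')=0 .\tag{1}$$

A brane replaces the zero on the right by $-\tau\,\delta_B$, where $\tau=(\tau^\nu{}_\mu,\tau_\phi)$ is the source. We assume $d\ge5$ and write $n=d-1$. We start from (1) and never use the bound $N_{\max}\le d/2$ imposed in [2, 3].

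All the differential identities we need follow from one odd derivation,

$$\mathfrak d=\theta^\mu\nabla_\mu+\iota,\qquad \iota=(\nabla_\mu\phi)\,\frac{\partial}{\partial\bar\theta_\mu}.$$

Its first property is

$$\mathfrak d\mathcal X=0 .\tag{2}$$

Indeed, by the Bianchi and Ricci identities, $\theta^\mu\nabla_\mu$ maps the three terms of $\mathcal X$ to

$$0,\qquad -\mathcal R^{\mu\nu}{}_{\rho\sigma}\nabla_\nu\phi\,\bar\theta_\mu\theta^\rho\theta^\sigma,\qquad -2\nabla^\mu\phi\,\nabla_\mu\nabla_\nu\phi\,\theta^\nu .$$

The operator $\iota$ maps the first two terms of $\mathcal X$ to the negatives of the last two expressions, and it annihilates the third.

For a pair $\sigma=(\sigma^\nu{}_\mu,\sigma_\phi)$ define

$$(\operatorname{Div}\sigma)_\mu=\nabla_\nu\sigma^\nu{}_\mu-\sigma^\nu{}_\mu\nabla_\nu\phi+\sigma_\phi\nabla_\mu\phi .$$

The Laplace expansion of the generalized delta gives $\mathcal T(\theta^\nu U)=-\mathcal T(\partial U/\partial\bar\theta_\nu)$. Take $U=\bar\theta_\mu Z$ and contract with $\nabla_\nu\phi$. This gives

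$$\mathcal T(\bar\theta_\mu\iota Z)=\mathcal T(Z)\nabla_\mu\phi-\mathcal T(\bar\theta_\mu\theta^\nu Z)\nabla_\nu\phi ,$$

and hence

$$(\operatorname{Div}\langle Z\rangle)_\mu=\mathcal T(\bar\theta_\mu\,\mathfrak dZ).\tag{3}$$

The potential term in (1) is annihilated by $\operatorname{Div}$. Equations (2) and (3) therefore imply the identity

$$\operatorname{Div}\mathcal E=0 .\tag{4}$$

Now introduce Gaussian coordinates $g=dy^2+h_{ij}(x,y)\,dx^idx^j$, with $h$ Lorentzian and the brane at $y=0$. Put

$$K_{ij}=\tfrac12\partial_yh_{ij},\qquad \psi=\partial_y\phi,\qquad Y=K^i{}_j\bar\theta_i\theta^j-\psi .$$

Let $D$ be the connection of $h$, and let $X$ be the analogue of $\mathcal X$ built from $h$ and $\phi$ on a slice. From here on $\mathfrak d$ and $\operatorname{Div}$ act on the slice, where (2) and (3) hold as well. The Gauss, Codazzi and Ricci equations give, as in [3],

$$\mathcal X=M-2\bar\theta_y\,\mathfrak dY+C\,\theta^y-2\bar\theta_y\theta^y\big(\partial_yY+K^i{}_kK^k{}_j\bar\theta_i\theta^j\big),\qquad M=X-Y^2 .\tag{5}$$

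The third term is the transpose of the second. Neither contains second $y$-derivatives.

At each point $Y$ lies in the space $\mathcal W$ of sums $W=B+w$, where $B$ is a symmetric brane tensor and $w$ is a number. Tangential pairs are linear forms on this space: $\sigma(W)=\sigma^{ij}B_{ij}+\sigma_\phi w$. Define a function and a symmetric bilinear form on $\mathcal W$ by

$$G(Y)=\mathcal T(F(M))-V,\qquad A_Y(W,W')=2\,\mathcal T\big(WW'F'(M)\big).\tag{6}$$

Insert (5) into (1) and use $(\theta^y)^2=\bar\theta_y^2=0$. The result is

$$\mathcal E^y{}_y=G(Y),\qquad \mathcal E^y{}_i=2\,\mathcal T\big(\bar\theta_iF'(M)\,\mathfrak dY\big),\tag{7}$$

$$\mathcal E(W)=-A_Y(W,\partial_yY)+\text{terms without second $y$-derivatives}.\tag{8}$$

Equation (8) collects the components $\mathcal E^{ij}$ and $\mathcal E_\phi$. We call $Y$ *regular* if $A_Y$ is non-degenerate.

## 3 Junction conditions

Introduce the momentum

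$$\Pi(Y)=\Big\langle\,2\int_0^1F'(X-t^2Y^2)\,Y\,dt\Big\rangle .\tag{9}$$

The junction conditions derived in section 3 of [3] are

$$\Pi(Y_+)-\Pi(Y_-)=\tau ,\tag{10}$$

where $Y_\pm$ are the limits of $Y$ as $y\to0^\pm$. Their form in [3] is recovered by expanding the integrand in powers of $Y$. We take (10) as the definition of a thin brane.

Any derivation $\delta$ with $\delta X=0$ maps the expression inside the bracket in (9) to $2F'(M)\,\delta Y$. This is checked term by term in powers of $Y$. Varying $Y$ at a fixed point, we find

$$\delta\Pi=A_Y(\delta Y,\cdot),\qquad \delta G=-A_Y(Y,\delta Y)=-\delta\Pi(Y).\tag{11}$$

In the last expression the linear form $\delta\Pi$ is evaluated on $Y$. Taking $\delta=\mathfrak d$ and using (3) and (7), we find

$$\mathcal E^y{}_i=(\operatorname{Div}\Pi)_i .\tag{12}$$

So the vector constraint is linear in the momentum at every order, as in Lovelock gravity [12]. Note also that $\Pi$ is odd in $Y$, while $G$ and $A_Y$ are even.

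## 4 Effective brane equations of motion

### 4.1 Definitions

*Brane data* consist of a Lorentzian metric $h$, a scalar $\phi$ and a source $\tau$, defined near a point $p$ of an $n$-dimensional manifold. As in [3], the source is treated as given. Equations for the matter which produces it can be imposed in addition.

A *bulk* for these data is a pair of solutions of (1), defined near $p$ for $y\ge0$ and for $y\le0$. They must be smooth up to $y=0$, induce $h$ and $\phi$ there, and obey (10). The bulk is *regular* if both $Y_\pm$ are regular. It is *analytic* if both solutions are analytic up to $y=0$.

By (7) and (12), every bulk satisfies

$$G(Y_\pm)=0,\qquad \operatorname{Div}\Pi(Y_\pm)=0.\tag{13}$$

Together with (10) this gives the conservation law of [3],

$$(\operatorname{Div}\tau)_j=D^i\tau_{ij}+D^i\phi\,(h_{ij}\tau_\phi-\tau_{ij})=0 .\tag{14}$$

Data obeying (14) are called *conserved*.

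We use the Cauchy–Kowalewski theorem [22] in the following form. Suppose that $\partial_y^ku$ is given as an analytic function of the coordinates and of the other derivatives of $u$ of total order at most $k$. Then analytic values of $u,\dots,\partial_y^{k-1}u$ at $y=0$ determine a unique local analytic solution.

### 4.2 Construction without symmetry

We first pass from the constraints to the bulk.

**Lemma 1.** *Let $h,\phi,Y$ be analytic near $p$, with $Y(p)$ regular, $G(Y)=0$ and $\operatorname{Div}\Pi(Y)=0$. Then (1) has a unique analytic solution near $p$, in Gaussian coordinates, with these values at $y=0$.*

*Proof.* By (8) and regularity, the equations $\mathcal E^{ij}=\mathcal E_\phi=0$ can be solved for $\partial_y^2h_{ij}$ and $\partial_y^2\phi$. The Cauchy–Kowalewski theorem gives a unique analytic solution of them. On this solution, (4) expresses $\partial_y\mathcal E^y{}_y$ and $\partial_y\mathcal E^y{}_i$ linearly and homogeneously through $\mathcal E^y{}_\mu$ and its first tangential derivatives. These components vanish at $y=0$. By uniqueness they vanish near $p$. ∎

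The next lemma reduces the whole problem to algebra at one point.

**Lemma 2.** *Let the data be analytic and conserved. Suppose that at $p$ there are regular, linearly independent $Y^0_\pm\in\mathcal W$ with*

$$\Pi(Y^0_+)-\Pi(Y^0_-)=\tau(p),\qquad G(Y^0_+)=G(Y^0_-)=0 .\tag{15}$$

*Then there is a regular analytic bulk with $Y_\pm(p)=Y^0_\pm$. Such bulks contain $d(d-3)/2$ arbitrary analytic functions of $n$ variables.*

*Proof.* By (11), the map $Y\mapsto\Pi$ has analytic local inverses $Y_\pm(x,\pi)$ with values near $Y^0_\pm$. Put $H_\pm(x,\pi)=G(x,Y_\pm(x,\pi))$. Equation (11) gives

$$\delta H_\pm=-\delta\pi(Y_\pm).\tag{16}$$

We look for a pair $\pi(x)$, with $\pi(p)=\Pi(Y_-^0)$, such that

$$H_-(x,\pi)=0,\qquad H_+(x,\pi+\tau)=0,\qquad \operatorname{Div}\pi=0 .\tag{17}$$

The linear forms $\psi$ and $K(e,e)$, with $e$ ranging over tangent vectors, span the dual of $\mathcal W$. Two of them are therefore independent on the plane spanned by $Y^0_\pm$. These two involve at most two vectors $e$. Choose coordinates centered at $p$ such that these vectors are tangent to $x^1=0$, and let $a,b$ run over $2,\dots,n$. The two arrays $(K^\pm_{ab},\psi_\pm)$ are then linearly independent at $p$.

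By (16), the Jacobian of the first two equations in (17) with respect to $(\pi^{ab},\pi_\phi)$ has rank two. We solve them analytically for two of these components. The remaining components number

$$\tfrac12n(n-1)+1-2=\tfrac12d(d-3).$$

We prescribe them as arbitrary analytic functions with the required values at $p$. Now $\pi^{ab}$ and $\pi_\phi$ are analytic functions of $x$ and of the $n$ unknowns $\pi^{1j}$.

The last equation in (17) reads

$$\partial_1\pi^{1j}=-\partial_a\pi^{aj}+\text{terms linear in $\pi$ without derivatives}.\tag{18}$$

This is a Cauchy–Kowalewski system for $\pi^{1j}$. It has a solution for any analytic values on $x^1=0$ which agree with $\Pi(Y^0_-)$ at $p$.

Conservation gives $\operatorname{Div}(\pi+\tau)=0$. Hence $Y_-(x,\pi)$ and $Y_+(x,\pi+\tau)$ obey (10) and (13). Apply Lemma 1 to each of them, keeping the half $y\le0$ of the first solution and the half $y\ge0$ of the second. ∎

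It remains to solve (15). Put $m=2N_{\max}$ and

$$P(u)=\mathcal T(u^m),\qquad u\in\mathcal W .$$

Up to a constant, this is the part of $G$ of highest degree. It does not depend on the brane curvature or on the potential. The following fact is proved in the appendix.

**Lemma 3.** *For every even $m\ge4$ and every $n\ge4$ there are linearly independent $u_\pm\in\mathcal W$ such that*

$$P(u_\pm)=0,\qquad dP(u_+)=dP(u_-),$$

*and both Hessians $P''(u_\pm)$ are non-degenerate.*

We can now state the main result.

**Theorem 1.** *Let $d\ge5$ and $N_{\max}\ge2$, with arbitrary couplings and an arbitrary analytic potential. Analytic brane data have a bulk near $p$ if and only if they are conserved. The bulk can be chosen regular and analytic, with $d(d-3)/2$ arbitrary functions.*

*Proof.* Necessity is (14). For sufficiency, work at $p$ and put $c_0=(-1)^{N_{\max}}\alpha_{N_{\max}}/2$. From (6) and (9),

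$$\begin{aligned}
\epsilon^mG(v/\epsilon)&=c_0P(v)+O(\epsilon),\\
\epsilon^{m-1}\Pi(v/\epsilon)&=-\frac{c_0}{m-1}\,dP(v)+O(\epsilon),\\
\epsilon^{m-2}A_{v/\epsilon}&=-\frac{c_0}{m-1}\,P''(v)+O(\epsilon).
\end{aligned}\tag{19}$$

All three expressions are polynomials in $(v,\epsilon)$. Set $Y^0_\pm=v_\pm/\epsilon$ in (15) and multiply the equations by the powers of $\epsilon$ shown in (19). The source enters as $\epsilon^{m-1}\tau(p)$. At $\epsilon=0$ the system therefore becomes

$$dP(v_+)-dP(v_-)=0,\qquad P(v_+)=0,\qquad P(v_-)=0 .\tag{20}$$

It is solved by the pair $u_\pm$ of Lemma 3.

The differential of (20) at this solution is surjective. To see this, suppose that $(W,a_+,a_-)\in\mathcal W\oplus\mathbb R^2$ annihilates its image. Then

$$\pm P''(u_\pm)(W,\cdot)+a_\pm\,dP(u_\pm)=0 .$$

Euler's identity gives $P''(u)(u,\cdot)=(m-1)\,dP(u)$. Since the Hessians are non-degenerate,

$$(m-1)W=-a_+u_+=a_-u_- .$$

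Linear independence forces $a_\pm=0$ and $W=0$.

The implicit function theorem now gives real solutions $v_\pm(\epsilon)$, tending to $u_\pm$ as $\epsilon\to0$. For small $\epsilon\ne0$ the elements $v_\pm(\epsilon)/\epsilon$ solve (15). They are linearly independent, and they are regular by the last line of (19). Lemma 2 completes the proof. ∎

The choice $\tau=0$ is allowed. Thus every analytic pair $(h,\phi)$ occurs on a sourceless wall across which $Y$ jumps. No symmetry of $h$ or $\phi$ is required.

The theorem also excludes further local laws for smooth data.

**Corollary.** *Let $N_{\max}\ge1$. Let $\Phi$ be a continuous function of the data and of finitely many of their derivatives at $p$. If $\Phi$ vanishes for all data which have a bulk, then it vanishes for all smooth conserved data.*

*Proof.* Suppose $\Phi$ involves derivatives up to order $k$. Write (14) in the form (18). Replace $h$, $\phi$, $\tau^{ab}$, $\tau_\phi$ and $\tau^{1j}|_{x^1=0}$ by their Taylor polynomials of degree $k$, and solve for $\tau^{1j}$. This produces analytic conserved data. They have the same derivatives at $p$ up to order $k$, since (18) determines those derivatives recursively.

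For $N_{\max}\ge2$ apply Theorem 1. For $N_{\max}=1$ apply Theorem 3 below. If $\tau(p)=0$ in that case, first add a small multiple of the conserved source $(h_{ij},1)$, and then use continuity. ∎

### 4.3 Construction with $\mathbb Z_2$ symmetry

If the bulk is invariant under $y\to-y$, then $Y_-=-Y_+$. The independence assumed in Lemma 2 is lost, and (10) becomes

$$2\,\Pi(Y)=\tau,\qquad Y=Y_+ .\tag{21}$$

By (11), a regular solution of (21) at $p$ extends uniquely to an analytic solution near $p$. We call this extension a *regular branch*. The scalar equation of [3] is

$$\mathcal T\big(F(X-Y^2)\big)=V .\tag{22}$$

**Theorem 2.** *Let $N_{\max}\ge1$ and let the data be analytic.*

*(a) A $\mathbb Z_2$-symmetric bulk on a given regular branch exists if and only if (14) and (22) hold. There is then exactly one such analytic bulk.*

*(b) For given $(h,\phi)$, the values $\tau(p)$ which occur in $\mathbb Z_2$-symmetric bulks, regular or not, form a set of measure zero.*

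*(c) Every $(h,\phi)$ has a regular analytic $\mathbb Z_2$-symmetric bulk for some source.*

*Proof.* (a) Necessity follows from (13). Conversely, (14) and (21) give $\operatorname{Div}\Pi(Y)=0$, and (22) is $G(Y)=0$. Lemma 1 supplies a unique analytic solution for $y\ge0$. Its mirror image solves (1) for $y\le0$, and (10) holds because $\Pi$ is odd.

(b) By (19), $G$ is a non-constant polynomial on $\mathcal W$, so its zero set has measure zero. The same is true of the image of that set under $2\Pi$, which is a polynomial map between spaces of equal dimension.

(c) Apply Theorem 1, or Theorem 3 if $N_{\max}=1$, with the source $(h_{ij},1)$. Keep the half $y\ge0$ of the bulk and reflect it. The new source is $2\Pi(Y_+)$. ∎

Any value $\tau(p)$ extends to a conserved source by (18). Part (b) therefore shows that the scalar equation is independent of the conservation law. Part (c) extends the Campbell–Magaard theorem to every order of the model.

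## 5 Examples

### 5.1 $N_{\max}=1$ and small higher order couplings

For $N_{\max}=1$ the form $A=A_Y$ does not depend on $Y$, and

$$A(W,W)=\alpha_1\big[(\operatorname{tr}B+w)^2-B^i{}_jB^j{}_i\big],\qquad \Pi(Y)=A(Y,\cdot),$$

$$2G(Y)=\alpha_1\big[R+2D^2\phi-(D\phi)^2\big]-2V-A(Y,Y).$$

The form $A$ is non-degenerate. The bracket defining it has $n$ positive directions: the combination $\operatorname{tr}B+w$ and the $n-1$ time-space components of $B$. The other $n(n-1)/2+1$ directions are negative.

**Theorem 3.** *Fix $\alpha_1\ne0$ and analytic conserved data with $\tau(p)\ne0$. For $N_{\max}=1$ there is a regular analytic bulk near $p$. For any $N_{\max}$, it extends to a family of such bulks, with the same data, which is analytic in $\alpha_2,\dots,\alpha_{N_{\max}}$ near zero.*

*Proof.* Define $J\ne0$ by $A(J,\cdot)=\tau(p)$ and write $Y^0_\pm=\bar Y\pm J/2$. Equations (15) become

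$$A(\bar Y,J)=0,\qquad A(\bar Y,\bar Y)=2G(0)-\tfrac14A(J,J).\tag{23}$$

If $J$ is not null for $A$, let $S$ be the line it spans. If $J$ is null, let $S$ be a plane of signature $(1,1)$ containing it. In both cases $S\cap S^\perp=0$, and $A$ is indefinite on $S^\perp$. It therefore takes every real value on non-zero vectors of $S^\perp$. So (23) has a solution $\bar Y$ independent of $J$, and Lemma 2 applies.

For the second assertion, treat $\alpha_2,\dots,\alpha_{N_{\max}}$ as additional independent variables in the proofs of Lemmas 1 and 2. Equation (14) does not involve them. All the required Jacobians have full rank when they vanish. The implicit function and Cauchy–Kowalewski theorems then give a solution analytic in these variables as well. ∎

At a zero of the source something new happens. Take coordinates centered at $p$ and suppose that $\tau=\sigma+O(|x|^{k+1})$, where $\sigma$ is homogeneous of degree $k\ge1$. We call the zero *complete* if the $n(n+1)/2+1$ components of $\sigma$ are linearly independent polynomials.

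**Theorem 4.** *Let $\tau$ have a complete zero at $p$. In any bulk for which $Y_+(p)=Y_-(p)$ is regular, this common value vanishes. Hence*

$$\mathcal T(F(X))=V\quad\text{at }p .\tag{24}$$

*Every analytic pair $(h,\phi)$ carries a conserved analytic source with a complete zero at $p$.*

*Proof.* Put $J=Y_+-Y_-$, $Y_t=Y_-+tJ$ and $\bar A=\int_0^1A_{Y_t}\,dt$. The form $\bar A$ is non-degenerate near $p$. Define a continuous field $U$ by

$$\bar A(U,\cdot)=\int_0^1A_{Y_t}(Y_t,\cdot)\,dt .$$

Then $U(p)=Y_\pm(p)$. Equations (10), (11) and (13) give

$$\tau=\bar A(J,\cdot),\qquad 0=G(Y_+)-G(Y_-)=-\bar A(U,J)=-\tau(U).$$

Evaluate the last equation at $x=s\xi$, divide by $s^k$ and let $s\to0$. The form $\sigma(\xi)$ then annihilates $U(p)$ for every $\xi$. Completeness implies $U(p)=0$, and $G(0)=0$ is (24).

To construct the source, take $k=n(n+1)/2$. For each $\sigma^{ij}$ with $i\le j$, choose a monomial of degree $k$ containing neither $x^i$ nor $x^j$. For $\sigma_\phi$ choose any monomial of degree $k$. Since $n\ge4$, each of these $k+1$ components has at least $k+1$ candidates. They can therefore be chosen distinct. By construction $\partial_i\sigma^{ij}=0$.

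Set $\tau^{ab}=\sigma^{ab}$, $\tau_\phi=\sigma_\phi$ and $\tau^{1j}=\sigma^{1j}+\rho^j$, with $\rho=0$ on $x^1=0$. Equation (14) becomes a linear Cauchy–Kowalewski system for $\rho$, with an inhomogeneous term of order $|x|^k$. Comparing Taylor coefficients gives $\rho=O(|x|^{k+1})$. ∎

For $N_{\max}=1$ the hypothesis on $Y_\pm(p)$ follows from $\tau(p)=0$. Thus, whenever

$$\alpha_1\big[R+2D^2\phi-(D\phi)^2\big]\ne2V\quad\text{at }p,$$

there is a conserved source which admits no bulk, not even a smooth one. A flat brane with constant $\phi$ and $V(\phi)\ne0$ is an example. Equation (24) is the $\mathbb Z_2$ equation (22) with $Y=0$, although no symmetry has been assumed.

The obstruction persists at small couplings as long as $Y_\pm(p)$ stay in a fixed ball. On such a ball $\Pi$ is injective and $A_Y$ is non-degenerate. The large values of $Y_\pm$ used in Theorem 1 are therefore unavoidable for these data.

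With the scalar components deleted and $V$ constant, the proofs of Theorems 3 and 4 apply to Einstein–Lovelock gravity without the dilaton. In that case $A$ is still non-degenerate, with at least two directions of each sign. For Einstein gravity this proves the assertion of [10] wherever the source is non-zero, and shows that it can fail elsewhere.

### 5.2 $N_{\max}=2$

This is the string-motivated case. In terms of the elementary symmetric functions $e_k$ of $K^i{}_j$,

$$P(Y)=\psi^4-4e_1\psi^3+12e_2\psi^2-24e_3\psi+24e_4 .$$

The appendix gives the pair $u_\pm$ in terms of a small fixed parameter $t$. In an orthonormal frame,

$$K_\pm\simeq\operatorname{diag}\Big(\frac1t,\ \frac1t,\ -\frac1{2t},\ \mp1,\ 0,\dots,0\Big),\qquad \psi_\pm\simeq\mp1 ,$$

where each non-zero entry has a relative correction $O(t)$. Three large principal curvatures are nearly continuous across the brane. The fourth one and $\psi$ change sign. The proof of Theorem 1 scales this configuration by $1/\epsilon$ and adjusts it to the given curvature and source.

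This order also shows that regularity is needed in Theorem 2(a). Take $\alpha_1=0$, a flat brane, $\tau=0$, and a constant $\phi$ with $V=0\ne V'$. Then $Y=0$ satisfies (21) and (22), and the data are conserved. By (5), $\mathcal X$ at the brane is proportional to $\bar\theta_y\theta^y$, so $F(\mathcal X)=0$. Hence $\mathcal E_\phi=V'\ne0$, and there is no bulk with $Y_+=0$.

## 6 Conclusions

We have proved that the bulk independent brane equations found in [3] form a complete set, in the following sense. Without symmetry and for $N_{\max}\ge2$, every analytic conserved configuration has a local bulk. With the $\mathbb Z_2$ symmetry, the conservation law and one scalar equation characterize each regular branch. The lowest order theory has an exception which the counting argument does not detect: at complete zeros of the source the scalar equation reappears without any symmetry.

Any further local relation between the geometry and the matter on such a brane must therefore come from extra assumptions about the bulk, such as boundary conditions or bounds on its curvature.

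The results are local, and they say nothing about stability or about global bulk solutions. The bulks of Theorem 1 generally have large extrinsic curvature. They are exact solutions of (1), but need not lie where a truncated string effective action is reliable. The bulks of Theorem 3 do have a limit as the higher order couplings vanish. We have not classified the non-regular $\mathbb Z_2$ branches, or the zeros of the source which are not complete when $N_{\max}=1$.

## Appendix

Here we prove Lemma 3. Subscripts on $P$ and $Q$ denote partial derivatives.

**Reduction to four eigenvalues.** In an orthonormal frame take $u=\sum_i\kappa_i\omega_i+w$, where $\omega_i=\bar\theta_i\theta^i$ without summation. Since $\omega_i^2=0$,

$$P=\prod_{i=1}^n(1+\kappa_i\partial_w)\,w^m .\tag{A.1}$$

At such a point, the off-diagonal entries of a variation $W=B+b$ do not contribute to $dP$. In $P''(W,W)$ they decouple from the diagonal entries. Because $\bar\theta_i\theta^j\bar\theta_j\theta^i=-\omega_i\omega_j$ for $i\ne j$, their contribution is

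$$-2\sum_{i<j}P_{ij}\,B^i{}_jB^j{}_i,\qquad B^j{}_i=\pm B^i{}_j .$$

Set $\kappa_j=0$ for $j>4$, and call the resulting polynomial $Q(\kappa_1,\dots,\kappa_4,w)$. For $a\le4$ and distinct $j,k>4$, (A.1) gives

$$P_j=Q_w,\qquad P_{aj}=Q_{aw},\qquad P_{jk}=Q_{ww}.$$

Thus $dQ$ determines $dP$ linearly. With $b_i=B^i{}_i$, the diagonal part of $P''(W,W)$ is

$$Q''(v,v)-Q_{ww}\sum_{j>4}b_j^2,\qquad v=\Big(b_1,\dots,b_4,\ b+\sum_{j>4}b_j\Big).$$

It follows that $P''$ is non-degenerate provided that

$$\det Q''\ne0,\qquad Q_{ab}\ne0\ \ (a<b\le4),\qquad Q_{aw}\ne0\ \ (a\le4),\qquad Q_{ww}\ne0 .\tag{A.2}$$

**The common tangent hyperplane.** Put $w=1$ and $m_k=m(m-1)\cdots(m-k+1)$, with $m_0=1$. For $i=1,2,3$ let $r_i=1/\kappa_i$, and let $s_1,s_2,s_3$ be the elementary symmetric functions of the $r_i$. Define

$$q_k=m_k+m_{k-1}s_1+m_{k-2}s_2+m_{k-3}s_3 .$$

Then (A.1) gives

$$s_3Q=q_3+\kappa_4q_4,\qquad s_3Q_4=q_4,\qquad s_3Q_{4w}=q_5,\qquad s_3Q_{ww}=q_5+\kappa_4q_6 .\tag{A.3}$$

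For small non-zero $r_i$ we have $Q_4\ne0$, and the hypersurface $Q=0$ is the graph

$$\kappa_4=f(r)=-\frac{q_3}{q_4}=-\frac1{m-3}+c\,s_1+O(|r|^2),\qquad c=\frac{1}{(m-2)(m-3)^2}.\tag{A.4}$$

The function $f$ is analytic at $r=0$. Write $f_i=\partial f/\partial r_i$. On the graph, Euler's identity gives

$$dQ=Q_4\,\big(r_1^2f_1,\ r_2^2f_2,\ r_3^2f_3,\ 1,\ -I\big),\qquad I=f+\sum_ir_if_i .\tag{A.5}$$

The functions $\eta_i=r_i\sqrt{f_i/c}=r_i+O(|r|^2)$ are analytic coordinates near $r=0$. In these coordinates the first three entries in the bracket of (A.5) are $c\,\eta_i^2$. They take the same values at $\eta$ and at $-\eta$. For the last entry, (A.4) gives

$$I(\eta)-I(-\eta)=4c\,(\eta_1+\eta_2+\eta_3)+O(|\eta|^3).$$

By the implicit function theorem, this difference vanishes on a curve

$$\eta(t)=\big(t,\ t,\ -2t+O(t^3)\big).$$

The curve is odd in $t$ by uniqueness.

For small $t\ne0$, let $u(t)$ be the corresponding point of the graph. Then $dP(u(t))=\lambda\,dP(u(-t))$, where $\lambda\ne0$ is the ratio of the two values of $Q_4$. Since $m-1$ is odd, we can define the real points

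$$u_+=u(t),\qquad u_-=\lambda^{1/(m-1)}\,u(-t).$$

They satisfy $P(u_\pm)=0$ and $dP(u_+)=dP(u_-)$. They are linearly independent, because $u(t)$ and $u(-t)$ are distinct and both have $w=1$.

**Non-degeneracy.** It remains to verify (A.2) at $u(t)$ for small $t$ of either sign. Along the curve,

$$r=t\,(1,1,-2)+O(t^2),\qquad s_1=O(t^2),\qquad s_2=-3t^2+O(t^3),$$

$$s_3=O(t^3),\qquad \kappa_4=-\frac1{m-3}+O(t^2).$$

The Hessian of the graph is

$$\frac{\partial^2f}{\partial\kappa_i\partial\kappa_j}=2c\,r_i^3\,\delta_{ij}+O(t^4),$$

which is non-degenerate. This implies $\det Q''\ne0$, as follows. Let $v$ lie in the kernel of $Q''$. Pairing it with $u$ gives $dQ(v)=0$. So $v=\beta u+v'$, where $v'$ is tangent to the graph at $w=1$. On such tangent vectors $Q''$ equals $-Q_4$ times the Hessian above, and they are $Q''$-orthogonal to $u$. Hence $v'=0$. Then $\beta\,dQ=0$, so $\beta=0$.

Next let $\{i,j,k\}=\{1,2,3\}$. We have $m_3+\kappa_4m_4=O(t^2)$ and $\kappa_k=O(1/t)$. As $t\to0$, (A.1) therefore gives

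$$\begin{aligned}
Q_{ij}=(m_2+\kappa_4m_3)+\kappa_k(m_3+\kappa_4m_4)&\ \longrightarrow\ -\frac{m_2}{m-3},\\
r_jr_k\,Q_{i4}&\ \longrightarrow\ m_4,\\
r_jr_k\,Q_{iw}&\ \longrightarrow\ m_4-\frac{m_5}{m-3}=\frac{m_4}{m-3}.
\end{aligned}$$

These limits are non-zero for all $m\ge4$. By (A.3),

$$s_3Q_{4w}\longrightarrow m_5,\qquad s_3Q_{ww}\longrightarrow m_5-\frac{m_6}{m-3}=\frac{2m_5}{m-3}.$$

These two limits are non-zero for $m\ge6$.

For $m=4$ we need one more order. In this case $c=1/2$, and

$$f=-1+\tfrac12s_1+\tfrac13s_2-\tfrac12s_1^2+O(|r|^3),\qquad \eta_i=r_i-\tfrac13r_i^2-\tfrac23s_1r_i+O(|r|^3).$$

Since $\sum_i\eta_i=O(t^3)$ on the curve, we obtain $s_1=\frac13\sum_ir_i^2+O(t^3)=2t^2+O(t^3)$. Also $q_5=24(s_1+s_2)+O(t^3)$ and $q_6=24s_2+O(t^3)$. Hence

$$s_3Q_{4w}=-24t^2+O(t^3),\qquad s_3Q_{ww}=48t^2+O(t^3).$$

Both are non-zero for small $t\ne0$. Thus (A.2) holds in all cases, and Lemma 3 is proved. ∎
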